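\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sW}{\mathsf{W}}

\title[The Cahn--Taylor scheme via calibration]{Convergence of the Cahn--Taylor scheme\\ for anisotropic surface diffusion with elasticity\\ via calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

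\begin{document}

\begin{abstract}
Andrea Kubin and Anna Kubin recently showed that a constrained Cahn--Taylor scheme converges, for a short time, to the solution of the anisotropic surface diffusion equation with elasticity in three dimensions. We give a short proof of this theorem. We first solve the Euler--Lagrange equations of all time steps at once, using a Schauder estimate for the implicit Euler method. A calibration then shows that each set obtained in this way is the only minimizer of its incremental problem. Neither regularity theory for almost minimizers nor higher order energy estimates are needed. The argument also gives uniform $C^{5,1/2}$ bounds, convergence in $C^5$, and uniqueness of the discrete flow.
\vskip5pt
\noindent\textsc{Keywords}: Surface diffusion; linear elasticity; minimizing movements; calibrations.
\vskip5pt
\noindent\textsc{AMS subject classifications}: 53E40; 49Q20; 35K59; 74G65.
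\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The shape of a void in a stressed solid is governed by two competing effects, the surface tension of its boundary and the elastic energy stored around it. For a void $F$ in a body $\Omega\subset\R^3$, the free energy is
\begin{equation}\label{energy}
\int_{\pa F}\varphi(\nu_F)\,d\mathcal H^2+\int_{\Omega\setminus F}Q(e(u_F))\,dx .
\end{equation}
Here $\varphi$ is an anisotropy, $e(u)$ is the symmetric gradient, $Q$ is a positive definite quadratic form, and $u_F$ is the elastic equilibrium with prescribed values on $\pa\Omega$. For equilibrium configurations of such energies we refer to \cite{CJP,FM}. When matter moves only along the interface, as in the model of Mullins \cite{Mul}, the void evolves by
\begin{equation}\label{main}
V_t=\Delta_{\pa E_t}\big(H^\varphi_{E_t}-Q(e(u_{E_t}))\big)\quad\text{on }\pa E_t,
\end{equation}
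where $V_t$ is the outer normal velocity and $H^\varphi$ is the anisotropic curvature.

In the isotropic case without elasticity, well-posedness was proved in \cite{EMS}. With elasticity, it was proved in the plane in \cite{FJM18}, and in three dimensions for isotropic surface tension in \cite{FJM20}. The paper \cite{FFLM} treats anisotropic films by minimizing movements, after adding a curvature term to the energy. A scheme without such a term was proposed by Cahn and Taylor \cite{CT}. It penalizes the passage from a set $E$ to a set $F$ by the square of
\begin{equation}\label{dist}
d_{H^{-1}}(F,E):=\sup_{\|\nabla_{\pa E}\phi\|_{L^2(\pa E)}\le1}\int_{\R^3}\phi\circ\pi_{\pa E}\,(\chi_F-\chi_E)\,dx .
\end{equation}
Its convergence was established by Cicalese, Fusco, Julin and Kubin \cite{CFJK} for isotropic surface diffusion in $\R^3$, by Kubin \cite{Kub} for \eqref{main} in the plane, and by Kubin and Kubin \cite[Theorem 9.3]{KK} for \eqref{main} in $\R^3$.

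The proofs in \cite{CFJK,KK} start from a minimizer, which is only a set of finite perimeter, and improve its regularity. They establish an almost minimality property with respect to $d_{H^{-1}}$, apply the $\eps$-regularity theory for the perimeter, derive a hierarchy of Sobolev estimates for one step, and propagate these by an iteration lemma that compares two consecutive steps. In \cite{KK} one also needs commutator formulas and high order estimates for the elastic system. A related strategy is used for the Mullins--Sekerka flow in \cite{FJM26}.

Our main result, Theorem~\ref{thm:main}, contains \cite[Theorem 9.3]{KK}, for the same scheme and under the same hypotheses. We prove it in the opposite order: we construct smooth critical points first, and show afterwards that they are the minimizers. There are two ingredients.

The first is that the projection $\pi_{\pa E}$ in the Euler--Lagrange equation causes no loss of derivatives. If $f$ and $g$ are the height functions of two consecutive sets over the \emph{initial} surface, the equation reads
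\[
\frac{g-f}{h}+Ag=R(f,g),
\]
where $A$ is a fixed elliptic operator of order four and $R$ is a perturbation in H\"older norms. One linear estimate and one fixed point argument then produce the whole discrete evolution, with bounds independent of $h$.

The second is that, for small $h$, a smooth critical point is the only minimizer. We expand the functional around it, calibrating the perimeter. The linear terms cancel, and three nonnegative terms remain: a tilt excess, an elastic energy, and a squared $H^{-1}$ norm divided by $2h$. A single interpolation inequality shows that they dominate the errors.

Both ingredients have precedents. Estimates for implicit time discretizations that are uniform in the step are classical \cite{AS}, and are combined with a fixed point argument for quasilinear equations in \cite{ALL}. Calibrations that control a tilt excess, and the comparison of a set with a $BV$ graph by slicing along normals, come from \cite{FH,FHLS}. The closest work in this respect is that of Hensel and Laux \cite{HL}, who use them to prove the quantitative isoperimetric inequality without regularity theory. We use the traction-free condition as it is used in the second variation formulas of \cite{CJP,FM}. The formula for $d_{H^{-1}}$ and the form of the Euler--Lagrange equation are those of \cite{CFJK,KK}. We do not rely on any result of these papers. The facts used without proof are textbook ones, mainly linear elliptic estimates, Korn's inequality, basic properties of H\"older, Sobolev and $BV$ functions, and Schauder's fixed point theorem.

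Section~\ref{sec:not} fixes the notation, Section~\ref{sec:prel} contains the linear estimate, and Section~\ref{sec:set} describes the scheme. We solve the Euler--Lagrange equations in Section~\ref{sec:reg} and prove minimality in Section~\ref{sec:min}. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:cons} is a complement, which extends the convergence to the whole lifespan of a regular solution.

\section{Notation and definitions}\label{sec:not}

Throughout, $\Omega\subset\R^3$ is a bounded connected open set with smooth boundary, and $E_0\Subset\Omega$ is a connected open set of class $C^{6,1}$. We put $\Sigma:=\pa E_0$ and denote its outer normal by $\nu$. For a set $E$, we write $d_E$ for the signed distance (negative in $E$), $\pi_{\pa E}$ for the nearest point projection onto $\pa E$, and $\I_r(\pa E):=\{|d_E|<r\}$. The outer normal and the sum and product of the principal curvatures are $\nu_E$, $H_E$ and $K_E$. For functions defined on a surface, $\nabla$, $\div$ and $\Delta$ are the intrinsic operators. Integrals over surfaces are taken with respect to $\mathcal H^2$. Constants may depend on $\Omega$, $E_0$, $\varphi$ and the elastic data, but never on the time step $h$.

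\subsection{Spaces of functions and regular sets}
We fix $\alpha:=1/2$. The norms of $C^m(\Sigma)$ and $C^{m,\alpha}(\Sigma)$ are denoted by $\|\cdot\|_m$ and $\|\cdot\|_{m+\alpha}$, and are chosen nondecreasing in the index. We recall that
\begin{equation}\label{holder}
\|fg\|_a\le C\big(\|f\|_0\|g\|_a+\|f\|_a\|g\|_0\big),\qquad
\|f\|_{(1-\theta)a+\theta b}\le C\|f\|_a^{1-\theta}\|f\|_b^{\theta}.
\end{equation}
We often use that a sequence which is bounded in $C^{m,\alpha}$ and converges in $L^1$ also converges in $C^m$.

For a small function $f$ on $\Sigma$, let $X_f(x):=x+f(x)\nu(x)$ and let $E_f$ be the bounded open set close to $E_0$ with boundary $X_f(\Sigma)$. We fix $r>0$ and $\delta_0\in(0,\min\{1,r/4\})$ such that, if $\|f\|_3\le\delta_0$, then $E_f$ satisfies the interior and exterior ball conditions with radius $2r$ and has distance at least $2r$ from $\pa\Omega$. For $2\le m\le5$, the $C^{m,\alpha}$ norm of $d_{E_f}$ in $\I_r(\pa E_f)$ is then bounded in terms of $\|f\|_{m+\alpha}$. We shall decrease $\delta_0$ finitely many times.

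\subsection{Anisotropic perimeter and curvature}
The anisotropy $\varphi$ is a norm, smooth away from the origin, such that $\nabla^2\varphi(n)\tau\cdot\tau\ge c_\varphi|\tau|^2$ for $|n|=1$ and $\tau\perp n$, with $c_\varphi>0$. Thus $\varphi-c_\varphi|\cdot|$ is convex and one-homogeneous, which gives
\begin{equation}\label{convex}
\varphi(n')-\nabla\varphi(n)\cdot n'\ge\frac{c_\varphi}{2}|n'-n|^2\qquad\text{for }|n|=|n'|=1 .
\end{equation}
For a set of finite perimeter, $P_\varphi(G):=\int_{\pa^*G}\varphi(\nu_G)$. For a set of class $C^2$, $H^\varphi_E:=\div_{\pa E}\nabla\varphi(\nu_E)$. If $E=\{\omega<0\}$ near $\pa E$, with $\omega\in C^2$ and $\nabla\omega\ne0$, the identity $\nabla^2\varphi(n)n=0$ yields
\begin{equation}\label{level}
H^\varphi_E=\div\big(\nabla\varphi(\nabla\omega)\big)=\nabla^2\varphi(\nabla\omega):\nabla^2\omega\qquad\text{on }\pa E .
\end{equation}

\section{Preliminary results}\label{sec:prel}

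Let $\|g\|_3\le\delta_0$. We apply \eqref{level} to $\omega=d_{E_0}-g\circ\pi_\Sigma$. Since $\pi_\Sigma\in C^{5,1}$, we find
\begin{equation}\label{curv}
H^\varphi_{E_g}\circ X_g=-\A(x,g,\nabla g):\nabla^2g+a_0(x,g,\nabla g),
\end{equation}
with $\A$ and $a_0$ of class $C^{3,1}$. The tensor $\A_0(x):=\A(x,0,0)$ is the restriction of $\nabla^2\varphi(\nu(x))$ to $T_x\Sigma$, so it is positive definite. We define
\[
Ag:=\Delta(\A_0:\nabla^2g).
\]
This operator has $C^{2,1}$ coefficients and principal symbol $p(x,\xi)=|\xi|^2\A_0(x)\xi\cdot\xi\ge c_\varphi|\xi|^4$. The next lemma is the Schauder estimate for its implicit Euler scheme.

\begin{lemma}\label{lem:schauder}
There are $T_0>0$ and $C_S\ge1$ with the following property. Let $Nh\le T_0$, $u_0\in C^{5,\alpha}(\Sigma)$ and $R_1,\dots,R_N\in C^{1,\alpha}(\Sigma)$. Then the system
\begin{equation}\label{linear}
\frac{u_k-u_{k-1}}h+Au_k=R_k,\qquad k=1,\dots,N,
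\end{equation}
has a unique solution in $C^{5,\alpha}(\Sigma)^N$, and
\[
\max_k\|u_k\|_{5+\alpha}\le C_S\big(\|u_0\|_{5+\alpha}+\max_k\|R_k\|_{1+\alpha}\big).
\]
\end{lemma}

\begin{proof}
We first prove the estimate. Replacing $u_k$ by $u_k-u_0$, we may assume $u_0=0$.

\emph{Step 1: Constant coefficients.} Suppose that $u_k\in C_c^{5,\alpha}(\R^2)$ solve \eqref{linear} with $p(D)$ in place of $A$, where $p$ is a homogeneous quartic polynomial and $p(\xi)\ge c|\xi|^4$. Then
\[
\hat u_k=\sum_{j=0}^{k-1}\frac{h\,\hat R_{k-j}}{(1+hp)^{j+1}}
=\int_0^\infty e^{-tp}\sum_{j=0}^{k-1}\omega_j(t)\hat R_{k-j}\,dt,
\qquad \omega_j(t):=e^{-t/h}\frac{(t/h)^j}{j!},
\]
and $\sum_j\omega_j\le1$. Let $P_l$, $l\ge0$, be the Littlewood--Paley projection to frequencies $|\xi|\simeq2^l$. For noninteger $a>0$, the $C^a$ norm is equivalent to $\|v\|_\infty+\sup_l2^{la}\|P_lv\|_\infty$; see \cite[Chapter 2]{BCD}. If $\vartheta$ is a smooth cutoff supported in an annulus, the inverse Fourier transform of $\vartheta e^{-tp}$ has $L^1$ norm at most $C\|\vartheta e^{-tp}\|_{H^2}\le Ce^{-c't}$. By scaling,
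\[
\|P_lu_k\|_\infty\le C\int_0^\infty e^{-c't2^{4l}}dt\,\max_j\|P_lR_j\|_\infty\le C2^{-4l}\max_j\|P_lR_j\|_\infty .
\]
Hence $\|u_k\|_{C^{5,\alpha}}\le C(\max_j\|R_j\|_{C^{1,\alpha}}+\|u_k\|_\infty)$.

\emph{Step 2: Freezing the coefficients.} Take a finite partition of unity on $\Sigma$ whose elements are supported in coordinate discs of radius $\rho$. Let $\eta$ be one of them and $x_0$ the center of its disc. The functions $\eta u_k$ solve the scheme for $p(x_0,D)$, with right-hand sides whose $C^{1,\alpha}$ norm is at most
\[
C\rho\|\eta u_k\|_{5+\alpha}+C_\rho\big(\|R_k\|_{1+\alpha}+\|u_k\|_5\big).
\]
We apply Step 1, fix $\rho$ so small that the first term is absorbed, and sum over the partition. Interpolating $\|u_k\|_5$ between $\|u_k\|_{5+\alpha}$ and $\|u_k\|_0$, we get
\[
\max_k\|u_k\|_{5+\alpha}\le C\max_k\big(\|R_k\|_{1+\alpha}+\|u_k\|_0\big).
\]
Summing \eqref{linear} gives $\|u_k\|_0\le T_0\max_j(\|R_j\|_0+C\|u_j\|_4)$. The estimate follows if $T_0$ is small.

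\emph{Step 3: Existence.} The map $A\colon C^{5,\alpha}\to C^{1,\alpha}$ is the composition of two scalar elliptic operators of second order on a closed surface, so it is Fredholm of index zero. The same then holds for $I+hA$. This operator is injective by the estimate with $N=1$, and is therefore invertible.
\end{proof}

\section{Setting of the problem}\label{sec:set}

\subsection{The $H^{-1}$ distance}
Let $E=E_f$ with $\|f\|_3\le\delta_0$, and let $\Gamma=\pa E$. In the coordinates $x+t\nu_E(x)$ of $\I_r(\Gamma)$ the volume element is $J\,dt\,d\mathcal H^2$, where
\[
J(x,t):=1+tH_E(x)+t^2K_E(x)\in[1/4,9/4].
\]
Consequently, if $G\Delta E\subset\I_r(\Gamma)$, definition \eqref{dist} becomes
\begin{equation}\label{xi}
d_{H^{-1}}(G,E)=\|\xi_{G,E}\|_*,\qquad
\xi_{G,E}(x):=\int_{-r}^r(\chi_G-\chi_E)(x+t\nu_E(x))\,J(x,t)\,dt,
\end{equation}
where $\|\xi\|_*:=\sup\{\int_\Gamma\phi\,\xi:\|\nabla\phi\|_{L^2(\Gamma)}\le1\}$. For $\xi\in L^2(\Gamma)$ this is finite exactly when $\xi$ has zero mean on each component of $\Gamma$. In that case $\|\xi\|_*^2=\int_\Gamma\xi\,(-\Delta)^{-1}\xi$.

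\subsection{Elastic term}
Let $Q(B):=\frac12\mathbb CB:B$, where $\mathbb C$ is a symmetric positive definite operator on symmetric matrices, and let $w_0\in C^\infty(\pa\Omega;\R^3)$. For a regular set $F\Subset\Omega$, the equilibrium $u_F$ minimizes $\int_{\Omega\setminus F}Q(e(u))$ among $H^1$ maps equal to $w_0$ on $\pa\Omega$. It satisfies $\mathbb Ce(u_F)\nu_F=0$ on $\pa F$. Let $D_F$ be the union of the components of $\Omega\setminus\cl F$ that touch $\pa\Omega$. On the other components, if there are any, we normalize $u_F=0$. We put
\[
q(f):=Q(e(u_{E_f}))\circ X_f .
\]

We recall the estimates for coercive elliptic systems on $D:=D_{E_0}$; see \cite{ADN}, \cite[Chapter 6]{Mor} and \cite[Chapter 4]{McL}. Let $H^1_\circ$ be the space of maps in $H^1(D;\R^3)$ that vanish on $\pa\Omega$. Assume that $\int_D\mathbb A\nabla\phi:\nabla\phi\ge c\|\phi\|^2_{H^1}$ and $\int_D(\mathbb A\nabla v-S):\nabla\phi=0$ for all $\phi\in H^1_\circ$. Then
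\begin{align}
\|v\|_{C^{m,\alpha}(D)}&\le C(c,\|\mathbb A\|_{C^{m-1,\alpha}})\,\|v\|_{C^{m,\alpha}(\pa\Omega)}
&&\text{if }S=0,\ 2\le m\le5,\label{ell1}\\
\|v\|_{H^m(D)}&\le C(c,\|\mathbb A\|_{C^1})\,\|S\|_{H^{m-1}(D)}
&&\text{if }v\in H^1_\circ,\ m=1,2.\label{ell2}
\end{align}
Note that the Dirichlet and the Neumann parts of $\pa D$ are disjoint closed surfaces.

Fix $\eta\in C^\infty_c(-r,r)$ with $\eta(0)=1$. We extend $X_f$ to a diffeomorphism of $\Omega$ by $\Phi_f(x+t\nu(x)):=x+(t+\eta(t)f(x))\nu(x)$ in $\I_r(\Sigma)$ and by the identity elsewhere. Let $v_f:=u_{E_f}\circ\Phi_f$.

\begin{lemma}\label{lem:elastic}
Let $\|f\|_3,\|g\|_3\le\delta_0$. Korn's inequality $\|w\|_{H^1}\le C\|e(w)\|_{L^2}$ holds on $D_{E_f}$ for maps vanishing on $\pa\Omega$, with $C$ independent of $f$. Moreover,
\begin{align}
\|u_{E_f}\|_{C^{m,\alpha}(\Omega\setminus E_f)}+\|q(f)\|_{m-1+\alpha}&\le C(\|f\|_{m+\alpha}),\qquad 2\le m\le5,\label{el1}\\
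\|v_g-v_f\|^2_{H^1(D)}+\|q(g)-q(f)\|^2_{L^2(\Sigma)}&\le C\|g-f\|_{H^1(\Sigma)}\|g-f\|_{H^2(\Sigma)}.\label{el2}
\end{align}
\end{lemma}

\begin{proof}
The change of variables $\Phi_f$ turns the elastic energy into $\frac12\int_D\mathbb A_f\nabla v:\nabla v$, where $\mathbb A_f$ is a smooth function of $\nabla\Phi_f$. For $f=0$ this form is coercive on $H^1_\circ$ by Korn's inequality, so it is uniformly coercive if $\delta_0$ is small. This proves the first assertion. Since $q(f)$ is a smooth function of $(\nabla v_f,\nabla\Phi_f)|_\Sigma$, \eqref{el1} follows from \eqref{ell1}.

The difference $v=v_g-v_f\in H^1_\circ$ solves the system with $\mathbb A=\mathbb A_g$ and $S=(\mathbb A_f-\mathbb A_g)\nabla v_f$. As $v_f$ and $v_g$ are bounded in $C^2$, \eqref{ell2} gives $\|v\|_{H^m(D)}\le C\|g-f\|_{H^m(\Sigma)}$ for $m=1,2$. We obtain \eqref{el2} from the trace inequality $\|\nabla v\|^2_{L^2(\pa D)}\le C\|v\|_{H^1(D)}\|v\|_{H^2(D)}$.
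\end{proof}

The scheme of \cite{KK} uses a constrained elastic energy. Fix $K_{el}>0$. For a set of finite perimeter $F\Subset\Omega$, let $\mathcal U_h(F)$ be the class of maps $u\colon\Omega\to\R^3$ such that $u=w_0$ on $\pa\Omega$ and, for all multi-indices $\iota$ of length three,
\begin{itemize}
\item[(i)] $\|u\|_{C^{3,1/4}(\Omega)}\le K_{el}$;
\item[(ii)] $\|\pa^\iota u\|_{H^{1,2}(\pa^*F)}\le K_{el}$;
\item[(iii)] $\int_{\pa^*F}\nabla_{\pa F}\pa^\iota(u*\varrho_\eps)\cdot\nabla_{\pa F}\phi\le K_{el}h^{-1/4}$.
\end{itemize}
In (ii), $H^{1,2}(\pa^*F)$ is the Sobolev space of the measure $\mathcal H^2$ restricted to $\pa^*F$, which is $H^1(\pa F)$ for regular $F$. In (iii), $\varrho_\eps$ is a standard mollifier, $u$ is extended by zero, $\eps$ runs through a countable dense subset of $[0,1]$, and $\phi$ runs through a countable dense set of smooth functions in the unit ball of $L^2(\pa^*F)$. We shall use (ii) and (iii) only for regular sets. The constrained energy is
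\[
\mathcal E_h(F):=\inf_{u\in\mathcal U_h(F)}\int_{\Omega\setminus F}Q(e(u)).
\]
The constant $K_{el}$ is chosen as in \cite[Remark 4.6 and proof of Theorem 9.3]{KK}, namely so that
\begin{equation}\label{Kel}
u_{E_0}\text{ has an extension $\tilde u$ to $\Omega$ satisfying (i) and (ii) strictly, with }F=E_0 .
\end{equation}
Every sufficiently large constant has this property. The next lemma says that the constraints are inactive on regular sets near $E_0$.

\begin{lemma}\label{lem:inactive}
Assume \eqref{Kel} and let $M>0$. There are $\sigma_1,h_1>0$ such that $u_{E_f}$ has an extension in $\mathcal U_h(E_f)$ whenever $h\le h_1$, $\|f\|_3\le\delta_0$, $\|f\|_{5+\alpha}\le M$ and $\|f\|_0\le\sigma_1$. If $K_{el}$ is large enough in terms of $M$, the condition $\|f\|_0\le\sigma_1$ can be dropped.
\end{lemma}

\begin{proof}
After an integration by parts on $\pa E_f$, the left side of (iii) is at most $C\|u\|_{C^5(\Omega)}$, uniformly in $\eps$. Thus, for small $h$, (iii) holds for every $u$ in a given bounded subset of $C^5(\Omega)$.

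Let $\mathsf T$ be a linear extension operator from $\Omega\setminus E_0$ to $\Omega$ that is bounded in $C^0$ and in $C^{5,\alpha}$. By \eqref{el1}, the extensions $\bar u_f:=(\mathsf Tv_f)\circ\Phi_f^{-1}$ of $u_{E_f}$ are bounded in $C^{5,\alpha}(\Omega)$. This already proves the lemma for large $K_{el}$.

In general, \eqref{el2} and interpolation show that $\bar u_f\to\bar u_0$ in $C^5(\Omega)$ as $\|f\|_0\to0$. It therefore suffices to find $z\in C_c^\infty(E_0;\R^3)$ with $\|\bar u_0+z\|_{C^{3,1/4}}<K_{el}$. Indeed, for small $\|f\|_0$ the map $\bar u_f+z$ then extends $u_{E_f}$ and satisfies (i) and (ii). Take $\vartheta\in C_c^\infty(\Omega)$ equal to one near $\cl E_0$ and a smooth field $Z$ with $Z\cdot\nu>1$ on $\Sigma$. Set
\[
S_\tau u(x):=\int_{B_1}u\big(x+\tau\vartheta(x)(Z(x)+y)\big)\varrho_1(y)\,dy .
\]
Since $\tilde u-\bar u_0$ vanishes outside $E_0$, the map $z:=S_\tau(\tilde u-\bar u_0)$ belongs to $C_c^\infty(E_0;\R^3)$ for small $\tau>0$. The operator $S_\tau$ is an average of compositions with maps that tend smoothly to the identity. Hence $\|S_\tau\tilde u\|_{C^{3,1/4}}\le\|\tilde u\|_{C^{3,1/4}}+o(1)$ and $S_\tau\bar u_0\to\bar u_0$ in $C^4$ as $\tau\to0$. So $z$ is as required when $\tau$ is small.
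\end{proof}

\subsection{Minimizing movement scheme}
We identify sets that differ by a null set, and use the regular open representative when there is one. Let
\[
\mathcal F_h(F,E):=P_\varphi(F)+\mathcal E_h(F)+\frac1{2h}d_{H^{-1}}(F,E)^2 .
\]

\begin{definition}[{\cite[Definition 4.9]{KK}}]
Let $h,\beta>0$. A family $\{E^{h,\beta}_t\}_{t\ge0}$ is a constrained discrete flat flow starting from $E_0$ if it is constant on each interval $[kh,(k+1)h)$, if $E^{h,\beta}_0=E_0$, and if for $k\ge1$ the set $E^{h,\beta}_{kh}$ solves
\begin{equation}\label{incr}
\min\big\{\mathcal F_h(G,E):G\Delta E\subset\cl\I_\beta(\pa E)\big\}
\end{equation}
with $E=E^{h,\beta}_{(k-1)h}$. The $L^1$ limits of such families along sequences $h\to0$ are called constrained flat flows.
\end{definition}

\section{Regularity estimates}\label{sec:reg}

\subsection{The Euler--Lagrange equation on the initial surface}
Suppose that $\pa F$ is a normal graph over $\pa E$, parametrized by $\Psi(x)=x+\psi(x)\nu_E(x)$. Then $\xi_{F,E}=\psi+\frac12H_E\psi^2+\frac13K_E\psi^3$. We study the equation
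\begin{equation}\label{EL}
\xi_{F,E}=h\,\Delta_{\pa E}(\mu_F\circ\Psi),\qquad \mu_F:=H^\varphi_F-Q(e(u_F)).
\end{equation}
It is the formal Euler--Lagrange equation of \eqref{incr}, but we do not need to derive it. We write $\mu(g):=\mu_{E_g}\circ X_g$.

\begin{lemma}\label{lem:structure}
Let $\|f\|_{4+\alpha},\|g\|_{4+\alpha}\le\delta\le\delta_0$, $E=E_f$ and $F=E_g$. Then $\pa F$ is a normal graph over $\pa E$ with $|\psi|\le\|g-f\|_0$, and \eqref{EL} is equivalent to
\begin{equation}\label{ELfixed}
g-f=h\,\V(f,g),\qquad \V(f,g):=L_{f,g}\,\mu(g),
\end{equation}
for a linear second order operator $L_{f,g}$ on $\Sigma$. The map $\V$ is continuous with respect to uniform convergence. With a constant $C_1$ independent of $\delta$, the remainder $R(f,g):=\V(f,g)+Ag$ satisfies
\begin{equation}\label{Rest}
\|R(f,g)\|_{1+\alpha}\le C_1\big(1+\delta\|g\|_{5+\alpha}\big),\qquad\text{and}\qquad\|\V(f,g)\|_0\le C_1 .
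\end{equation}
Finally, equation \eqref{main} for the sets $E_{f(t)}$ reads $\pa_tf=\V(f,f)$.
\end{lemma}

\begin{proof}
Since $d_E\circ X_f=0$, we have
\[
d_E\circ X_g=(g-f)\,b_0,\qquad b_0:=\int_0^1(\nabla d_E\circ X_{f+\tau(g-f)})\cdot\nu\,d\tau .
\]
Here $\|b_0\|_{3+\alpha}\le C$, and $\|b_0-1\|_0\le C\delta$ because $\nabla d_E$ is Lipschitz and $|\nu_E\circ X_f-\nu|\le C\delta$. The map
\[
\Pi:=\pi_{\pa E}\circ X_g=\mathrm{id}+g\nu-(g-f)\,b_0\,\nabla d_E\circ X_g
\]
satisfies $\|\Pi-\mathrm{id}\|_{3+\alpha}\le C\delta$. For small $\delta_0$ it is therefore a diffeomorphism from $\Sigma$ onto $\pa E$. Thus $\pa F$ is a normal graph over $\pa E$, with $\Psi\circ\Pi=X_g$ and $\psi\circ\Pi=(g-f)b_0$. It follows that $|\psi|\le\|g-f\|_0$ and
\[
\xi_{F,E}\circ\Pi=(g-f)\,b,\qquad b:=b_0\,\big(1+\tfrac12H_E\psi+\tfrac13K_E\psi^2\big)\circ\Pi,
\]
with $\|b\|_{2+\alpha}\le C$ and $\|b-1\|_0\le C\delta$. Let $\gamma_{ij}:=\pa_i\Pi\cdot\pa_j\Pi$ be the metric of $\pa E$ pulled back by $\Pi$. Composing \eqref{EL} with $\Pi$ gives \eqref{ELfixed}, with
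\[
L_{f,g}:=b^{-1}\Delta_\gamma .
\]
If $g=f$, then $\Pi=X_f$ and $b=(\nu_E\circ X_f)\cdot\nu$. Since $b\,\pa_tf$ is the normal velocity, this proves the last assertion.

The coefficients of $L_{f,g}-\Delta$ are bounded by $C$ in $C^{1,\alpha}$ and by $C\delta$ in $C^0$. By \eqref{holder},
\[
\|(L_{f,g}-\Delta)\phi\|_{1+\alpha}\le C\big(\delta\|\phi\|_{3+\alpha}+\|\phi\|_2\big).
\]
By \eqref{curv}, \eqref{el1} with $m=4$, and \eqref{holder},
\[
\|\mu(g)\|_{2+\alpha}\le C,\qquad \|\mu(g)+\A_0:\nabla^2g\|_{3+\alpha}\le C\big(1+\delta\|g\|_{5+\alpha}\big).
\]
These bounds imply \eqref{Rest}, because
\[
R(f,g)=(L_{f,g}-\Delta)\mu(g)+\Delta\big(\mu(g)+\A_0:\nabla^2g\big).
\]

Finally, let $f_n\to f$ and $g_n\to g$ uniformly, within the given ball of $C^{4,\alpha}$. By interpolation they converge in $C^4$, and so do the functions $d_{E_{f_n}}$ in $\I_{r/2}(\Sigma)$. By Lemma~\ref{lem:elastic}, $q(g_n)\to q(g)$ in $C^3$. Hence $\V(f_n,g_n)\to\V(f,g)$ uniformly.
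\end{proof}

\subsection{Uniqueness for the limit equation}
By a \emph{strong solution} we mean a function $g\in L^\infty(0,T;W^{4,4}(\Sigma))\cap\mathrm{Lip}([0,T];L^1(\Sigma))$ such that the sets $E_{g(t)}\Subset\Omega$ satisfy \eqref{main} almost everywhere. This class includes the classical solutions and, since $H^5\subset W^{4,4}$, the strong solutions of \cite{KK}. As $W^{4,4}\subset C^{3,\alpha}$, a strong solution is continuous in time with values in $C^3$.

\begin{lemma}\label{lem:unique}
There is $\delta_1\in(0,\delta_0/2]$ such that the following holds. If $f$ and $g$ are strong solutions on $[0,T]$, $f(0)=g(0)$ and $\|f(t)\|_{4+\alpha}\le\delta_1$ for all $t$, then $f=g$.
\end{lemma}

\begin{proof}
By continuity in $C^3$, it suffices to consider a time interval on which $\|g\|_3\le2\delta_1$. Let $z:=g-f$ and $L_g:=L_{g,g}$. The leading coefficients of $L_g$ are $C^2$ functions of $(x,g,\nabla g)$, and the others are $C^1$ functions of $(x,g,\nabla g,\nabla^2g)$. In particular $L_g$ is defined, and $\pa_tg=L_g\mu(g)$. If $L_g^*$ is the adjoint in $L^2(\Sigma)$, then
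\[
\frac12\frac d{dt}\|z\|_{L^2}^2=\int_\Sigma L_g^*z\,\big(\mu(g)-\mu(f)\big)+\int_\Sigma z\,(L_g-L_f)\mu(f).
\]
The last integral is at most $C\|z\|_{L^2}\|z\|_{H^2}$, since $\|\mu(f)\|_2\le C$. By the form of $L_g$, \eqref{curv} and \eqref{el2},
\[
\|L_g^*z-\Delta z\|_{L^2}+\|\mu(g)-\mu(f)+\A_0:\nabla^2z\|_{L^2}\le C\delta_1\|z\|_{H^2}+C\|z\|_{H^1}^{1/2}\|z\|_{H^2}^{1/2}.
\]
Two integrations by parts give $\int_\Sigma\Delta z\,\A_0:\nabla^2z\ge c\|z\|^2_{H^2}-C\|z\|_{H^1}\|z\|_{H^2}$. Therefore, for small $\delta_1$,
\[
\frac12\frac d{dt}\|z\|_{L^2}^2\le-\frac c2\|z\|^2_{H^2}+C\|z\|_{H^1}^{1/2}\|z\|_{H^2}^{3/2}\le C\|z\|_{L^2}^2,
\]
where we used $\|z\|_{H^1}^2\le C\|z\|_{L^2}\|z\|_{H^2}$ and Young's inequality. Gr\"onwall's lemma gives $z=0$.
\end{proof}

\subsection{Solution of the discrete equations}
From now on we fix $\delta:=\min\{\delta_1,(2C_SC_1)^{-1}\}$. We call $f_0,\dots,f_N\in C^{5,\alpha}(\Sigma)$ a \emph{discrete solution} if $\|f_k\|_{4+\alpha}\le\delta$ for all $k$ and
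\[
f_k-f_{k-1}=h\,\V(f_{k-1},f_k),\qquad k=1,\dots,N .
\]

\begin{proposition}\label{prop:discrete}
Let $M_0\ge0$, $M:=2C_S(M_0+C_1)$ and $\|f_0\|_{5+\alpha}\le M_0$.
\begin{itemize}
\item[(a)] Every discrete solution starting from $f_0$ with $Nh\le T_0$ satisfies
\[
\|f_k\|_{5+\alpha}\le M,\qquad\|f_k-f_{k-1}\|_{1+\alpha}\le C(M)h .
\]
\item[(b)] There is $T_1(M_0)\in(0,T_0]$ such that a discrete solution starting from $f_0$ exists whenever $\|f_0\|_{4+\alpha}\le\delta/2$ and $Nh\le T_1(M_0)$.
\item[(c)] Let $T\le T_0$. For small $h$, let $(f^h_k)_{kh\le T}$ be discrete solutions with $\|f_0^h\|_{5+\alpha}\le M_0$ and $f_0^h\to f_0$ uniformly. Then $f^h(t):=f^h_{\lfloor t/h\rfloor}$ converges in $C^5(\Sigma)$, uniformly on $[0,T]$, to the unique strong solution $f$ with $f(0)=f_0$. This solution is classical, and
\[
f\in\mathrm{Lip}([0,T];C^{1,\alpha}(\Sigma))\cap C^{0,1/4}([0,T];C^{4,\alpha}(\Sigma)).
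\]
\end{itemize}
\end{proposition}

\begin{proof}
Given $f_0,\dots,f_N\in C^{5,\alpha}$ with $\|f_k\|_{4+\alpha}\le\delta$, let $(u_k)$ solve \eqref{linear} with $u_0=f_0$ and $R_k=R(f_{k-1},f_k)$. Discrete solutions are exactly the fixed points of the map $(f_k)\mapsto(u_k)$. Lemma~\ref{lem:schauder}, \eqref{Rest} and the choice of $\delta$ give
\begin{equation}\label{self}
\max_k\|u_k\|_{5+\alpha}\le\frac M2+\frac12\max_k\|f_k\|_{5+\alpha}.
\end{equation}
If $\max_k\|f_k\|_{5+\alpha}\le M$, then \eqref{linear} and interpolation also give
\begin{equation}\label{time}
\|u_k-u_j\|_{1+\alpha}\le C(M)|k-j|h,\qquad\|u_k-u_j\|_{4+\alpha}\le C(M)\big(|k-j|h\big)^{1/4}.
\end{equation}
Applied to a fixed point, these estimates prove (a).

To prove (b), consider
\[
\mathcal K:=\big\{(f_1,\dots,f_N):\|f_k\|_{5+\alpha}\le M,\ \|f_k\|_{4+\alpha}\le\delta\big\},
\]
a nonempty compact convex subset of $C^5(\Sigma)^N$. Choose $T_1$ with $C(M)T_1^{1/4}\le\delta/2$. By \eqref{self} and \eqref{time}, our map sends $\mathcal K$ into itself. Its graph is closed, since $R$ is continuous with values in $C^0$ and solutions of \eqref{linear} are unique. As $\mathcal K$ is compact, the map is continuous. Schauder's theorem provides a fixed point.

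To prove (c), we use (a), \eqref{time} and the Arzel\`a--Ascoli theorem. Every sequence $h\to0$ has a subsequence along which $f^h$ converges in $C^5$, uniformly in time, to a function $f$ with the stated regularity and with $\|f(t)\|_{4+\alpha}\le\delta$. The map $\V$ is uniformly continuous, because its domain is compact in the uniform topology. So we can pass to the limit in $f^h(t)=f_0^h+h\sum_{1\le k\le t/h}\V(f^h_{k-1},f^h_k)$, and we obtain
\[
f(t)=f_0+\int_0^t\V(f(\tau),f(\tau))\,d\tau .
\]
Thus $f$ is a classical solution. By Lemma~\ref{lem:unique} it is unique, and the whole family converges.
\end{proof}

\section{Minimality of solutions of the Euler--Lagrange equation}\label{sec:min}

In this section we show that a solution of \eqref{EL} is the only minimizer of \eqref{incr}. Let $M>0$ and $0<\beta<\min\{r,1/5\}$, and let $E=E_f$ and $F=E_g$, where
\begin{equation}\label{hyp}
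\|f\|_{4+\alpha},\|g\|_{4+\alpha}\le\delta_0,\qquad\|f\|_{5+\alpha},\|g\|_{5+\alpha}\le M,\qquad\|g-f\|_0\le\beta .
\end{equation}
We put $\Gamma:=\pa E$ and $U:=\I_r(\Gamma)$, and take $\psi,\Psi$ as in Section~\ref{sec:reg}. Let $G$ be any set of finite perimeter with $G\Delta E\subset\cl\I_\beta(\Gamma)$. Constants may depend on $M$ and $K_{el}$, but not on $f$, $g$, $G$ or $\beta$.

\subsection{An interpolation inequality}
On $U$ we replace the normal coordinate by
\[
s(x+t\nu_E(x)):=\int_{\psi(x)}^tJ(x,\tau)\,d\tau .
\]
The function $s$ is bounded in $C^3(U)$, $|\nabla s|\ge1/4$, and $F\cap U=\{s<0\}$. In the coordinates $(x,s)$, Lebesgue measure is the product of $\mathcal H^2$ on $\Gamma$ and $ds$. Let $n:=\nabla s/|\nabla s|$, which extends $\nu_F$, and let $\chi:=\chi_G-\chi_F$. We define the height, the tilt excess and the bulk error of $G$ relative to $F$ by
\[
\zeta(x):=\int\chi(x,s)\,ds,\qquad\sX:=\int_{\pa^*G}|\nu_G-n|^2,\qquad\sB:=\int_{G\Delta F}|s| .
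\]
Then $\zeta=\xi_{G,E}-\xi_{F,E}$, $|\zeta|\le5\beta\le1$, and $|s|\le5\beta$ on $G\Delta F$. For $\omega\in C^1(U)$ and $Z\in C^1(U;\R^3)$ we have
\begin{gather}
\Big|\int_U\chi\,\omega-\int_\Gamma\zeta\,\omega\circ\Psi\Big|\le4\|\nabla\omega\|_\infty\,\sB,\label{freeze}\\
\int_U\chi\div Z=\int_{\pa^*G}Z\cdot\nu_G-\int_{\pa F}Z\cdot\nu_F.\label{gauss}
\end{gather}
We use the norm $\|\phi\|^2_{H^{-1/2}}:=\sum_j(1+\lambda_j)^{-1/2}\phi_j^2$, where $\lambda_j$ are the eigenvalues of $-\Delta$ on $\Gamma$ and $\phi_j$ are the Fourier coefficients of $\phi$.

\begin{lemma}\label{lem:interp}
For every $\eps\in(0,1/2]$ there is $C_\eps$ such that, if $\|\zeta\|_*<\infty$, then
\begin{gather}
\int_\Gamma\zeta\phi\le\eps\big(\sX+\|\phi\|^2_{H^{-1/2}}\big)+C_\eps\|\zeta\|_*^2\qquad\text{whenever }\|\phi\|_{L^\infty(\Gamma)}\le1,\label{int1}\\
\sB\le(\eps+C\beta^2)\,\sX+C_\eps\|\zeta\|_*^2.\label{int2}
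\end{gather}
\end{lemma}

\begin{proof}
We regard functions on $\Gamma$ as functions on $U$ that do not depend on $s$.

\emph{Step 1: For every $C^1$ tangent field $Y$ on $\Gamma$ with $|Y|\le1$,}
\begin{equation}\label{key}
\int_\Gamma\zeta\div Y\le C\Big(\sX+\int_\Gamma|Y|^2\Big).
\end{equation}
Let $Z_0$ and $Z_Y$ be the vector fields on $U$ whose components in the coordinates $(x,s)$ are $(0,1)$ and $(Y,0)$. Explicitly, $Z_0=\nabla d_E/J$. Since the coordinates preserve volume, $\div Z_Y=\div Y$ and $\div(\omega Z_0)=0$ for every $\omega\in C^1(\Gamma)$. The second identity shows that $\omega Z_0$ has the same flux through $\pa^*G$ and through $\Gamma$:
\begin{equation}\label{flux}
\int_{\pa^*G}\omega\,Z_0\cdot\nu_G=\int_\Gamma\omega .
\end{equation}
Since $Z_0\cdot n=1/|\nabla s|\ge2c>0$, Young's inequality gives
\begin{equation}\label{point}
Z_0\cdot\nu_G\ge c-C|\nu_G-n|^2 .
\end{equation}
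Taking $\omega=|Y|^2$ in \eqref{flux}, we deduce that $\int_{\pa^*G}|Y|^2\le C\int_\Gamma|Y|^2+C\sX$. Moreover $Z_Y\cdot n=0$ and $|Z_Y|\le C|Y|$. Hence \eqref{gauss} yields
\[
\int_\Gamma\zeta\div Y=\int_{\pa^*G}Z_Y\cdot(\nu_G-n)\le C\int_{\pa^*G}|Y|^2+\sX,
\]
and \eqref{key} follows.

\emph{Step 2: Proof of \eqref{int1}.} By approximation in $L^2$ we may assume $\phi\in C^1$. For $\rho\in(0,1)$, let $v$ solve $v-\rho^2\Delta v=\phi$ on $\Gamma$, and put $Y:=-\rho^{3/2}\nabla v$. Then
\[
\phi=v+\rho^{1/2}\div Y .
\]
The maximum principle gives $|v|\le1$, and so $|\Delta v|\le2\rho^{-2}$. The interior elliptic estimate on discs of radius comparable to $\rho$ (see \cite[Theorem 9.11]{GT}) gives
\[
\|\nabla v\|_\infty\le C\big(\rho^{-1}\|v\|_\infty+\rho\|\Delta v\|_\infty\big)\le C\rho^{-1}.
\]
Thus $|Y|\le1$ for small $\rho$. Since $\rho^2(1+\lambda_j)\le1+\rho^2\lambda_j$, we also have
\[
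\int_\Gamma|Y|^2=\sum_j\frac{\rho^3\lambda_j}{(1+\rho^2\lambda_j)^2}\,\phi_j^2\le\|\phi\|^2_{H^{-1/2}} .
\]
Using $\int_\Gamma\zeta v\le\|\zeta\|_*\|\nabla v\|_{L^2}$ and \eqref{key}, we obtain
\[
\int_\Gamma\zeta\phi\le\rho^{-3/2}\|\zeta\|_*\|\phi\|_{H^{-1/2}}+C\rho^{1/2}\big(\sX+\|\phi\|^2_{H^{-1/2}}\big).
\]
We choose $\rho$ small and apply Young's inequality.

\emph{Step 3: Proof of \eqref{int2}.} Let $j(x)$ be the essential variation of $s\mapsto\chi_G(x,s)$, that is, its number of jumps. This function goes from $1$ to $0$, so $j\ge1$. The total variation of a directional derivative of a $BV$ function is the integral of the variations of its slices \cite[Theorem 3.103]{AFP}. For $\pa_s\chi_G$ this means $\int_\Gamma j=\int_{\pa^*G}|Z_0\cdot\nu_G|$. By \eqref{flux} with $\omega=1$ and by \eqref{point},
\[
\mathcal H^2(\{j>1\})\le\int_\Gamma(j-1)=2\int_{\pa^*G}(Z_0\cdot\nu_G)^-\le C\sX .
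\]
If $j(x)=1$, the slice of $G$ is $\{s<\zeta(x)\}$, and $\int|s\chi|\,ds=\zeta(x)^2/2$. On every other slice this integral is at most $C\beta^2$. Therefore
\[
\sB\le\tfrac12\|\zeta\|_{L^2}^2+C\beta^2\sX .
\]
Finally, \eqref{int1} with $\phi=\zeta$ gives $\frac12\|\zeta\|^2_{L^2}\le\eps\sX+C_\eps\|\zeta\|_*^2$.
\end{proof}

\subsection{The calibration argument}
We set
\[
\mathcal J(G,u):=P_\varphi(G)+\int_{\Omega\setminus G}Q(e(u))+\frac1{2h}d_{H^{-1}}(G,E)^2 .
\]

\begin{proposition}\label{prop:min}
There are $\beta_0,h_0>0$, depending on $M$ and $K_{el}$, with the following property. Let $\beta\le\beta_0$ and $h\le h_0$, and let $E,F$ satisfy \eqref{hyp} and \eqref{EL}. Then
\[
\mathcal J(G,u)\ge\mathcal J(F,u_F)+\int_{G\Delta F}|s|
\]
for every set of finite perimeter $G$ with $G\Delta E\subset\cl\I_\beta(\pa E)$ and every $u$ with $\|u\|_{C^2(\Omega)}\le K_{el}$ and $u=w_0$ on $\pa\Omega$.
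\end{proposition}

\begin{proof}
By \eqref{EL}, $d_{H^{-1}}(F,E)$ is finite. We may assume that $d_{H^{-1}}(G,E)$ is finite as well, so that $\|\zeta\|_*<\infty$. Let
\[
w:=u-u_F\ \text{ in }\Omega\setminus F,\qquad\sW:=\int_{\Omega\setminus F}Q(e(w)),\qquad\phi:=\big(Q(e(u))-Q(e(u_F))\big)\circ\Psi .
\]
By \eqref{el1}, $\|w\|_{C^2}\le C$ and $|\phi|\le C$.

\emph{Step 1: Expansion of the functional.} We apply \eqref{gauss} to $Z=\nabla\varphi(n)$, for which $Z\cdot\nu_F=\varphi(\nu_F)$ on $\pa F$. Its divergence is bounded in $C^1(U)$ and equals $H_F^\varphi$ on $\pa F$ by \eqref{level}. From \eqref{convex} and \eqref{freeze} we get
\[
P_\varphi(G)-P_\varphi(F)\ge\frac{c_\varphi}2\sX+\int_\Gamma\zeta\,H^\varphi_F\circ\Psi-C\sB .
\]
Since $u_F$ is the equilibrium and $w=0$ on $\pa\Omega$, we have $\int_{\Omega\setminus F}\mathbb Ce(u_F):e(w)=0$. Hence, again by \eqref{freeze},
\[
\int_{\Omega\setminus G}Q(e(u))-\int_{\Omega\setminus F}Q(e(u_F))=\sW-\int_U\chi\,Q(e(u))\ge\sW-\int_\Gamma\zeta\,Q(e(u))\circ\Psi-C\sB .
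\]
Finally, \eqref{xi} and \eqref{EL} give
\[
\frac1{2h}\big(\|\xi_{F,E}+\zeta\|_*^2-\|\xi_{F,E}\|_*^2\big)=\frac1{2h}\|\zeta\|_*^2-\int_\Gamma\zeta\,\mu_F\circ\Psi .
\]
Adding the three relations, we arrive at
\begin{equation}\label{expansion}
\mathcal J(G,u)-\mathcal J(F,u_F)\ge\frac{c_\varphi}2\sX+\sW+\frac1{2h}\|\zeta\|_*^2-C\sB-\int_\Gamma\zeta\phi .
\end{equation}

\emph{Step 2: $\|\phi\|^2_{H^{-1/2}}\le C\sW$.} The map $\Psi$ is uniformly bi-Lipschitz with Jacobian bounded in $C^1$, so we may work on $\pa F$. Let $\sigma:=\mathbb Ce(u_F)$. Since $\sigma\nu_F=0$, the normal derivative of $w$ drops out of $\sigma:\nabla w$, and
\[
Q(e(u))-Q(e(u_F))=\sigma:\nabla_{\pa F}w+Q(e(w))\qquad\text{on }\pa F .
\]
The tangential operator $w\mapsto\sigma:\nabla_{\pa F}w$ has coefficients bounded in $C^1$. It maps $H^1$ to $L^2$ and, by integration by parts, $L^2$ to $H^{-1}$. By interpolation it maps $H^{1/2}$ to $H^{-1/2}$, with a uniform bound. As $\sigma=0$ on $\pa F\setminus\pa D_F$, the trace theorem and Korn's inequality give
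\[
\|\sigma:\nabla_{\pa F}w\|^2_{H^{-1/2}(\pa F)}\le C\|w\|^2_{H^1(D_F)}\le C\sW .
\]
For the quadratic term we use the $W^{1,1}$ trace inequality and the $C^2$ bound on $w$:
\[
\|Q(e(w))\|^2_{L^2(\pa F)}\le C\int_{\pa F}|e(w)|^4\le C\int_{\Omega\setminus F}\big(|e(w)|^4+|e(w)|^3|\nabla e(w)|\big)\le C\sW .
\]

\emph{Step 3: Conclusion.} We apply \eqref{int1} to a fixed small multiple of $\phi$. Together with Step 2 and \eqref{int2}, this turns \eqref{expansion} into
\[
\mathcal J(G,u)-\mathcal J(F,u_F)-\sB\ge\Big(\frac{c_\varphi}2-C\eps-C\beta^2\Big)\sX+(1-C\eps)\sW+\Big(\frac1{2h}-CC_\eps\Big)\|\zeta\|_*^2 .
\]
The right side is nonnegative if we choose first $\eps$ and $\beta_0$, and then $h_0$, small enough.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We can now identify the discrete flat flow with the discrete solution constructed in Section~\ref{sec:reg}.

\begin{theorem}\label{thm:main}
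Let $\Omega$ and $E_0$ be as in Section~\ref{sec:not}, and let $K_{el}$ satisfy \eqref{Kel}. There are $T_s,C_0,\beta_0,\sigma_1>0$ and, for each $\beta\in(0,\beta_0)$, a number $\tilde h>0$ such that the following holds. For $0<h\le\tilde h$, the incremental problems have unique solutions up to time $T_s$, and every constrained discrete flat flow starting from $E_0$ satisfies
\begin{gather*}
\pa E^{h,\beta}_t=\{x+f^{h,\beta}(t,x)\nu_{E_0}(x):x\in\pa E_0\},\\
\|f^{h,\beta}(t)\|_{H^5(\pa E_0)}+\|f^{h,\beta}(t)\|_{C^{5,1/2}(\pa E_0)}\le C_0,\qquad\|f^{h,\beta}(t)\|_{L^\infty(\pa E_0)}\le\sigma_1
\end{gather*}
for all $t\in[0,T_s]$. As $h\to0$, the functions $f^{h,\beta}$ converge in $C^5(\pa E_0)$ uniformly on $[0,T_s]$, and hence in $L^\infty([0,T_s];H^5(\pa E_0))$, to a function $f$ that does not depend on $\beta$. The sets $E_{f(t)}$ form a classical, and in particular distributional, solution of \eqref{main} starting from $E_0$. It is unique among strong solutions, and
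\[
f\in\mathrm{Lip}([0,T_s];C^{1,1/2}(\pa E_0))\cap C^{0,1/4}([0,T_s];C^{4,1/2}(\pa E_0)).
\]
In particular, $f\in\mathrm{Lip}([0,T_s];L^1(\pa E_0))\cap C^{0,1/4}([0,T_s];C^{3,\alpha'}(\pa E_0))$ for every $\alpha'\in(0,1)$.
\end{theorem}

\begin{proof}
Let $M$ and $T_1$ be given by Proposition~\ref{prop:discrete} for $M_0=0$. For this $M$, take $\sigma_1,h_1$ from Lemma~\ref{lem:inactive} and $\beta_0,h_0$ from Proposition~\ref{prop:min}. Set
\[
T_s:=\min\{T_1,\sigma_1/C_1\},\qquad\tilde h:=\min\{h_0,h_1,T_s,\beta/C_1\}.
\]
For $h\le\tilde h$, Proposition~\ref{prop:discrete} provides a discrete solution $(f_k)_{kh\le T_s}$ with $f_0=0$ and $\|f_k\|_{5+\alpha}\le M$. By \eqref{Rest},
\[
\|f_k-f_{k-1}\|_0\le C_1h\le\beta,\qquad\|f_k\|_0\le C_1T_s\le\sigma_1 .
\]

Fix $k\ge1$, and let $E=E_{f_{k-1}}$ and $F=E_{f_k}$. By Lemma~\ref{lem:structure}, these sets satisfy \eqref{EL}, and $F$ is admissible in \eqref{incr}. By Lemma~\ref{lem:inactive}, $\mathcal F_h(F,E)\le\mathcal J(F,u_F)$. Let $G$ be any admissible set of finite perimeter. Constraint (i) allows us to apply Proposition~\ref{prop:min} to every $u\in\mathcal U_h(G)$. Taking the infimum over $u$, we find
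\[
\mathcal F_h(G,E)\ge\mathcal F_h(F,E)+\int_{G\Delta F}|s| .
\]
The last integral vanishes only if $|G\Delta F|=0$. So $F$ is the unique solution of \eqref{incr}.

By induction, every constrained discrete flat flow satisfies $E^{h,\beta}_{kh}=E_{f_k}$ for $kh\le T_s$. Thus $f^{h,\beta}(t)=f_{\lfloor t/h\rfloor}$, which gives the stated bounds. The remaining assertions are Proposition~\ref{prop:discrete}(c).
\end{proof}

\section{Consistency of flat flows}\label{sec:cons}

Since \eqref{Rest} is linear in the highest norm, the construction can be continued along a regular solution; compare \cite[Theorem 1.2]{CFJK} and \cite[Theorem 10.1]{KK}. We call a classical solution $\{E_t\}$ of \eqref{main} \emph{regular} if each $E_t\Subset\Omega$ is of class $C^{6,1}$ and $t\mapsto\pa E_t$ is continuous in $C^5$.

\begin{theorem}
Let $\{E_t\}_{t\in[0,T_e)}$ be a regular solution starting from $E_0$, and let $T<T_e$. For every sufficiently large $K_{el}$ there is $\beta(T)>0$ such that, for $0<\beta\le\beta(T)$, the sets $E_t^{h,\beta}$ converge to $E_t$ in $C^5$, uniformly on $[0,T]$. In particular, every constrained flat flow starting from $E_0$ equals $E_t$ on $[0,T]$.
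\end{theorem}

\begin{proof}
Any $\pa E_\tau$ can serve as the reference surface in the preceding sections, and \eqref{EL} does not depend on this choice. By compactness, there are times $0=t_0<\dots<t_l=T$ and reference surfaces $\Sigma_i$, with constants $\delta^i$ and $T_0^i$, such that $t_{i+1}-t_i<T_0^i$ and the height of $\pa E_t$ over $\Sigma_i$ has $C^{4,\alpha}$ norm at most $\delta^i/4$ on $[t_i,t_{i+1}]$.

Suppose that, for small $h$, we have constructed successive solutions of \eqref{EL} up to time $t_i$, which are bounded in $C^{5,\alpha}$ and converge to $E_t$ in $C^5$. This is trivial for $i=0$. For small $h$, the last of these sets is a graph over $\Sigma_i$. Its height is at most $\delta^i/2$ in $C^{4,\alpha}$, and at most some $M_0$, independent of $h$, in $C^{5,\alpha}$. Let $M\ge M_0$ be the corresponding constant of Proposition~\ref{prop:discrete}, and let $\tau:=T_1(M)/2$.

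By part (b) of that proposition we can continue up to time $\min\{t_i+\tau,t_{i+1}\}$. By part (c) the continuation converges to $E_t$, so for small $h$ its last height is again at most $\delta^i/2$ in $C^{4,\alpha}$. By part (a), applied from time $t_i$, this height is at most $M$ in $C^{5,\alpha}$. We can therefore repeat the argument with the same $M$ and $\tau$, and we reach $t_{i+1}$ after finitely many repetitions. By induction on $i$, we reach $T$.

This construction involves neither $K_{el}$ nor $\beta$, and it uses finitely many surfaces $\Sigma_i$ and bounds $M$. Let $K_{el}$ be so large that the last assertion of Lemma~\ref{lem:inactive} applies to all of them, and let $\beta(T)$ be the least of the corresponding constants $\beta_0$. As in the proof of Theorem~\ref{thm:main}, for small $h$ the sets we have constructed are the unique solutions of the incremental problems.
\end{proof}

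\end{document}
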